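# A short proof of the manifold Johnson–Lindenstrauss theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhari and Wakin proved that a Gaussian matrix nearly preserves all distances on a compact submanifold of $\mathbb R^N$, with a number of rows independent of $N$. We give a proof in four short lemmas that keeps their explicit constants. The main observation is that a short chord of the manifold can be replaced by a longer chord pointing in almost the same direction. The chords of a finite net then approximate all chord directions. No geodesics, comparisons between tangent spaces, or nets in tangent spaces are needed.

## 1. The theorem and earlier proofs

Let $M\subset\mathbb R^N$ be a nonempty compact smooth submanifold without boundary, of dimension $K\ge1$ and volume $V$. It need not be connected or orientable. Let $1/\tau$ be its condition number. That is, the *reach* $\tau$ is the largest number such that, for every $r<\tau$, the map $(x,\nu)\mapsto x+\nu$ embeds the bundle of normal vectors of length less than $r$. Put
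$$W=V\,(\sqrt K/\tau)^K .$$
We write $|\cdot|$ for the Euclidean norm, and logarithms are natural.

**Theorem.** *Let $0<\varepsilon\le 1/2$ and $0<\rho<1$. Let $\Phi$ be an $m\times N$ matrix with independent $\mathcal N(0,1/m)$ entries, where*
$$m\ge 18\,\varepsilon^{-2}H,\qquad H=\max\{24K+2\log W,\ \log(8/\rho)\}.$$
*Then, with probability at least $1-\rho$,*
$$(1-\varepsilon)|x-y|\le|\Phi x-\Phi y|\le(1+\varepsilon)|x-y|\qquad\text{for all }x,y\in M.$$

This contains the main theorem of Eftekhari and Wakin [EW, Theorem 2]. They assume in addition that $\varepsilon\le1/3$ and $V/\tau^K\ge(21/(2\sqrt K))^K$. The first entry of their maximum is the larger quantity
$$24K+2K\log\frac{\sqrt K}{\tau\varepsilon^2}+\log(2V^2)=24K+2\log W+4K\log\frac1\varepsilon+\log 2 .$$
The absence of boundary is implicit in [EW], whose volume estimate (Lemma 12) requires it. See also the remark in Section 4.

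### Earlier proofs

Baraniuk and Wakin [BW] proved the first theorem of this kind, with a bound depending on $\log N$. Clarkson [C] removed that dependence under different geometric hypotheses. In terms of reach and volume, the best previous results I know are these.

- **Eftekhari and Wakin [EW]** obtain explicit constants. Their proof uses fifteen lemmas (Lemmas 2–12 and 14–17), several of them quoted from [NSW] and [C].
- **Dirksen [D, Theorem 7.9]** allows subgaussian matrices and removes the $\log(1/\varepsilon)$ term, with an unspecified constant. He reuses geometric estimates from [EW] and [NSW] and applies a generic chaining theorem for quadratic empirical processes.
- **Iwen, Schmidt and Tavakoli [IST]** also remove the volume hypothesis, again with an unspecified constant. They allow a boundary, at the cost of extra terms. They use Günther's volume comparison theorem, a covering of the chord directions, and a general embedding theorem in terms of Gaussian width.

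These proofs cover the chord directions by two different constructions. Long chords are approximated by chords of a net of $M$. Short chords are approximated by separate nets in the tangent spaces at the net points. The second construction needs a bound on how fast tangent spaces turn. In [EW], that bound rests on curvature estimates and a comparison of geodesic and Euclidean distance.

### What is new

The contribution is the proof, which makes two simplifications.

1. **Short chords are lengthened** (Lemma 3(b)). We project a short chord to the tangent space at its own endpoint, stretch it, and lift it back to $M$. This removes the second construction and everything it depends on. I have not seen this step in earlier proofs.
2. **One lifting lemma supplies the geometry** (Lemma 2). It gives both the lengthening and the size of the nets. We need only that a lift exists, so we never prove that a projection is injective or nonsingular on a ball. Existence follows from Federer's inequality by one explicit homotopy.

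The other ingredients are known, and we prove them in full. Lemma 1 is due to Federer [F, Theorem 4.8(7)]. Statements like Lemma 2 appear in [NSW, Lemma 5.3] and [EW, Lemma 12], and in stronger form in [LW], which also uses topological arguments. The treatment of long chords is Clarkson's [C]. Lemma 4 is classical Kolmogorov–Dudley chaining combined with polarization.

Beyond calculus and elementary probability, the proof quotes one textbook fact.

**Homotopy lemma** [Mi, §4]. *Let $F_0,F_1:X\to Y$ be smoothly homotopic maps between manifolds of the same dimension, with $X$ compact and without boundary. If $p$ is a regular value of both, then $\#F_0^{-1}(p)\equiv\#F_1^{-1}(p)\pmod 2$.*

As usual, a point outside the image counts as a regular value.

## 2. Geometry

Rescaling $M$ changes neither $W$ nor the conclusion of the theorem, so **we assume $\tau=1$**. Let $T_x$ be the tangent space at $x$, viewed as a linear subspace of $\mathbb R^N$. Let $P_x$ and $Q_x$ be the orthogonal projections onto $T_x$ and $T_x^\perp$.

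**Lemma 1 (Federer's inequality).** *For all $x,y\in M$,*
$$|Q_x(y-x)|\le\tfrac12|y-x|^2. \tag{1}$$
*Consequently,*
$$|y-x|^2\le2\quad\Longrightarrow\quad |y-x|^2\le 2\,|P_x(y-x)|^2. \tag{2}$$

*Proof.* Let $\nu$ be a unit normal at $x$, let $0<r<1$, and put $c=x+r\nu$. If $p$ is a point of $M$ nearest to $c$, then $c-p$ is normal at $p$ and has length at most $r$. The map in the definition of $\tau$ is injective, so $p=x$. Hence $|y-c|^2\ge r^2$, which expands to
$$2r\langle y-x,\nu\rangle\le|y-x|^2.$$
Letting $r\to1$ and maximizing over $\nu$ gives (1).

If $|y-x|^2\le2$, then (1) gives $|Q_x(y-x)|^2\le\frac12|y-x|^2$, and (2) follows by Pythagoras. ∎

**Lemma 2 (lifting).** *For every $x\in M$ and $v\in T_x$ with $|v|<1$, there is $z\in M$ with*
$$P_x(z-x)=v,\qquad |z-x|\le\sqrt2\,|v|,\qquad |z-x-v|\le|v|^2 .$$

*Proof.* For $0\le\lambda\le1$, define $G_\lambda:M\to T_x\times\mathbb R$ by
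$$G_\lambda(y)=\bigl(P_x(y-x)-\lambda v,\ \ 2-|y-x|^2\bigr).$$
This never vanishes: if $|y-x|^2=2$, then $|P_x(y-x)|\ge1>|v|$ by (2). So $F_\lambda=G_\lambda/|G_\lambda|$ is a smooth homotopy of maps from $M$ to the unit $K$-sphere of $T_x\times\mathbb R$. It sends $y$ to the pole $(0,1)$ exactly when
$$P_x(y-x)=\lambda v\quad\text{and}\quad|y-x|^2<2 .$$

For $\lambda=0$, the only such point is $y=x$, by (2). It is a regular point, since the derivative of $F_0$ at $x$ is $w\mapsto(w/2,0)$. By the homotopy lemma, $F_1$ cannot miss the pole.

Thus some $z\in M$ has $P_x(z-x)=v$ and $|z-x|^2<2$. Now (2) gives $|z-x|^2\le2|v|^2$, and (1) gives $|z-x-v|=|Q_x(z-x)|\le|v|^2$. ∎

A *$\delta$-net* for a set $S$ is a set $X$ such that every point of $S$ is within distance $\delta$ of some point of $X$. The set of chord directions of $X$ is
$$U(X)=\Bigl\{\frac{y-x}{|y-x|}:\ x,y\in X,\ x\ne y\Bigr\}.$$
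For a unit vector $s$ and any $w\neq0$, normalizing moves $w$ by $\bigl|1-|w|\bigr|\le|w-s|$. Hence
$$\Bigl|\frac{w}{|w|}-s\Bigr|\le2|w-s|. \tag{3}$$

**Lemma 3 (nets).**

*(a) For $0<r\le2$, there is an $r$-net $X\subset M$ for $M$ with at most $W(2/r)^K$ points. In particular, $W\ge1$.*

*(b) Let $0<\delta\le1$. If $X$ is a $(\delta/7)^2$-net for $M$, then $U(X)$ is a $\delta$-net for $U(M)$.*

*Consequently, $U(M)$ has a $\delta$-net of at most $W^2(10/\delta)^{4K}$ unit vectors.*

*Proof.* (a) Fix $x\in M$, and let $B(x,r/2)$ be the open ball of radius $r/2$ about $x$. By Lemma 2, the image of $M\cap B(x,r/2)$ under $y\mapsto P_x(y-x)$ contains every $v\in T_x$ with $|v|\le r/4$. It therefore contains a $K$-cube of side $r/(2\sqrt K)$. Orthogonal projection does not increase volume, so
$$\operatorname{vol}\bigl(M\cap B(x,r/2)\bigr)\ge\bigl(r/(2\sqrt K)\bigr)^K .$$
Points at mutual distance at least $r$ have disjoint such balls. A set of such points in $M$ thus has at most $V(2\sqrt K/r)^K=W(2/r)^K$ elements, and a maximal one is an $r$-net. Taking $r=2$ shows that $W\ge1$.

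(b) Put $t=\delta/7$, and let $s=(y-x)/|y-x|$ with $x\ne y$ in $M$. We claim that there are $z\in M$ and $\ell\ge t$ with
$$|z-x-\ell s|\le\tfrac32t^2. \tag{4}$$
If $|y-x|\ge t$, take $z=y$ and $\ell=|y-x|$. Otherwise take $\ell=t$, and let $z$ be a lift of $v=tP_xs$ given by Lemma 2. By (1), $|Q_xs|\le|y-x|/2\le t/2$, so
$$|z-x-ts|\le|z-x-v|+t|Q_xs|\le t^2+\tfrac12t^2 .$$
This proves (4).

Choose $p,q\in X$ within $t^2$ of $x,z$ respectively. Then
$$\Bigl|\frac{q-p}{\ell}-s\Bigr|\le\frac{2t^2+\frac32t^2}{\ell}\le\frac72t=\frac\delta2 .$$
In particular $p\neq q$. By (3), the direction of $q-p$ is within $\delta$ of $s$.

Finally, (a) provides such an $X$ with at most $W(98/\delta^2)^K\le W(10/\delta)^{2K}$ points, and $\#U(X)\le(\#X)^2$. ∎

## 3. Probability

Consider the quadratic form $Z(w)=|\Phi w|^2-|w|^2$. We use the standard chi-square bound: for fixed $w$ and $u>0$,
$$\mathbb P\bigl(|Z(w)|>u|w|^2\bigr)\le2e^{-m\min(u,u^2)/8}. \tag{5}$$
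To verify it, take $|w|=1$. Then $mZ(w)$ is a sum of $m$ independent copies of $g^2-1$, with $g$ standard normal. For $|\lambda|\le1/4$,
$$\log\mathbb E\,e^{\lambda(g^2-1)}=-\lambda-\tfrac12\log(1-2\lambda)=\sum_{k\ge2}\frac{(2\lambda)^k}{2k}\le2\lambda^2 .$$
The exponential Markov inequality with $\lambda=\pm\min(u,1)/4$ gives (5).

**Lemma 4.** *Let $0<\varepsilon\le1/2$, $H\ge1$ and $m\ge18\varepsilon^{-2}H$. Let $S$ be a set of unit vectors which, for every $j\ge1$, has a $40^{-j}$-net $S_j$ of at most $e^{jH}$ unit vectors. Then, with probability at least $1-8e^{-H}$,*
$$1-\varepsilon\le|\Phi s|\le1+\varepsilon\qquad\text{for all }s\in S.$$

*Proof.* Put $\eta=4\varepsilon/3$, so that $\eta\le1$ and $m\eta^2/8\ge4H$. Call a vector $w$ *$j$-good* if $|Z(w)|\le j\eta|w|^2$. Since $\min(j\eta,j^2\eta^2)\ge j\eta^2$, (5) shows that a fixed vector fails to be $j$-good with probability at most $2e^{-4jH}$.

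For distinct unit vectors $a,b$, put
$$w_\pm(a,b)=\frac{a-b}{|a-b|}\pm\frac{a+b}2 .$$
The two summands are orthogonal, so $|w_\pm|^2\le2$. Since $Z$ is a quadratic form,
$$Z(a)-Z(b)=\tfrac12|a-b|\,\bigl(Z(w_+)-Z(w_-)\bigr).$$
If both $w_\pm(a,b)$ are $j$-good, it follows that
$$|Z(a)-Z(b)|\le2j\eta\,|a-b|. \tag{6}$$

Consider the event that

- every vector in $S_1$ is $1$-good, and
- both $w_\pm(a,b)$ are $j$-good for all $j\ge1$ and all distinct $a\in S_j$, $b\in S_{j+1}$.

By the union bound, it fails with probability at most
$$2e^{H}e^{-4H}+\sum_{j\ge1}4e^{(2j+1)H}e^{-4jH}=2e^{-3H}+\frac{4e^{-H}}{1-e^{-2H}}\le8e^{-H}.$$

Suppose the event holds, and let $s\in S$. Choose $s_j\in S_j$ with $|s_j-s|\le40^{-j}$. Then $s_j\to s$ and $|s_{j+1}-s_j|\le2\cdot40^{-j}$. By continuity of $Z$ and (6),
$$|Z(s)|\le|Z(s_1)|+\sum_{j\ge1}|Z(s_{j+1})-Z(s_j)|\le\eta+4\eta\sum_{j\ge1}j\,40^{-j}=\Bigl(1+\frac{160}{1521}\Bigr)\eta\le\frac32\varepsilon .$$
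Since $\varepsilon\le1/2$, we conclude that
$$(1-\varepsilon)^2\le1-\tfrac32\varepsilon\le|\Phi s|^2\le1+\tfrac32\varepsilon\le(1+\varepsilon)^2 .\qquad∎$$

**Proof of the Theorem.** Recall that $W\ge1$, and note that $400<e^6$. By Lemma 3, for every $j\ge1$ the set $U(M)$ has a $40^{-j}$-net of unit vectors of size at most
$$W^2(10\cdot40^j)^{4K}\le\bigl(W^2\,400^{4K}\bigr)^j\le e^{jH}.$$
Apply Lemma 4 to $S=U(M)$. The failure probability is at most $8e^{-H}\le\rho$. ∎

## 4. Complements

The proof of the theorem does not use this section.

**Remark (boundary).** The theorem of [EW] would be false for manifolds with boundary. Take a fixed large $2$-sphere and, far from it, $n$ tiny parallel discs centred at the vertices of a regular simplex of side $2$ and orthogonal to that simplex. The reach is $1$, the volume stays bounded, and the volume hypothesis of [EW] holds. Yet preserving the distances between the $n$ centres forces $m\ge c\log n$, for an absolute constant $c>0$.

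The same lemmas also give the probabilistic recovery bound [EW, Theorem 4], without its additive term $\varepsilon\tau/40$.

**Corollary.** *Assume the hypotheses of the Theorem, with $\varepsilon\le1/3$. Fix $a\in\mathbb R^N$, and let $x^*$ be a point of $M$ nearest to $a$. With probability at least $1-\rho$, for every $n\in\mathbb R^m$, every minimizer $\hat x$ of $|\Phi a+n-\Phi z|$ over $z\in M$ satisfies*
$$|a-\hat x|\le(1+3\varepsilon)|a-x^*|+(2+4\varepsilon)|n| .$$

*Proof.* Again take $\tau=1$. Let $S$ be the set of directions $s=(z-a)/|z-a|$ with $z\in M\setminus\{a\}$. We build a $\delta$-net for $S$, where $0<\delta\le1$.

Suppose $|z-a|\ge\delta/8$. Replace $z$ by a nearest point $p$ of a fixed $\delta^2/16$-net for $M$. Then $p\ne a$, and by (3) the direction of $p-a$ is within $\delta$ of $s$. By Lemma 3(a), this uses at most $W(32/\delta^2)^K$ directions.

Suppose instead that $|z-a|<\delta/8$. Since $|z-x^*|\le2|z-a|$, inequality (1) puts $z-a$ within $2|z-a|^2$ of the subspace $E=T_{x^*}+\mathbb R(x^*-a)$. So $s$ is within $\delta/4$ of $E$, and by (3) within $\delta/2$ of its unit sphere. By the usual volume count, that sphere has a $\delta/2$-net of at most $(1+4/\delta)^{K+1}\le(25/\delta^2)^K$ unit vectors.

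In total we have used at most $W^2(10/\delta)^{4K}$ unit vectors, so Lemma 4 applies to $S$ as before. On its event, the minimality of $\hat x$ gives
$$(1-\varepsilon)|a-\hat x|\le|\Phi(a-\hat x)|\le|\Phi(a-x^*)|+2|n|\le(1+\varepsilon)|a-x^*|+2|n| .$$
Divide by $1-\varepsilon$ and use $\varepsilon\le1/3$. ∎
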